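\documentclass[twocolumn,prb,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\U}{\mathsf U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Revivals of paired and counterflow superfluidity at arbitrary tunneling in an extended lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The quench dynamics of two-species bosons is solved at large filling $N$, with the tunneling included, on lattices of any size and dimension. The single-particle, pair and counterflow correlations converge to an explicit Gaussian integral for times up to any power of $N$. The revivals last for a time $U\sigma^3/(JN)^2$, where $J$ is the tunneling, $U$ the interaction and $\sigma$ the initial number spread. Consequently a vanishing thermal fraction, if much larger than $N^{-2/3}$, makes the paired and counterflow superfluids revive completely at every fixed $J/U$. At two symmetric points of the model, and with a larger but still vanishing thermal fraction, we prove that these states are permanent.
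\end{abstract}
\maketitle

Atoms in an optical lattice realize the Bose-Hubbard model with adjustable tunneling and interactions\cite{Jaksch}. They are also well enough isolated for coherent many-body motion to be followed in real time.

A mixture of two bosonic species admits orders that have no single-particle counterpart. The paired superfluid (PSF) has $\av{ab}\neq0$ and the counterflow superfluid (CFS) has $\av{a^\dag b}\neq0$, in both cases with $\av a=\av b=0$\cite{Kuklov}. Counterflow superfluidity has recently been observed in a two-component Mott insulator\cite{Zheng}.

A quench offers another route to these orders. When the lattice is suddenly deepened, the matter wave collapses and revives\cite{Greiner}. Yang, Lu and Feng\cite{YLF} found that in a mixture the composite order parameters can revive while the single-particle ones are collapsed. Their formulas neglect the tunneling and were checked numerically on two sites. For one species, the effect of tunneling on revivals has been studied in second-order perturbation theory\cite{FS}, by mean-field and numerical methods\cite{Wolf,Schach}, and in the self-trapped dimer\cite{Schlagheck}. Fischer and Sch\"utzhold\cite{FS} noticed that number squeezing increases the damping. Separately, De Roeck and Huveneers\cite{DH} showed that thermal fluctuations can act as disorder and suppress transport to all orders. Bols and De Roeck\cite{BD} proved this for the dense Bose-Hubbard chain. Those theorems concern equilibrium states, and their stationarity is used to control the resonances.

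In this paper we prove that the PSF and CFS revivals occur in the thermodynamic limit in every dimension, and we find their lifetime and envelope. The deep Mott condition turns out to be unnecessary: a small incoherent admixture protects the revivals at any fixed tunneling. We use the resonant normal form of Refs.~\onlinecite{DH,BD}. The new steps are to confine the resonances without stationarity, and to control the phases precisely enough to resolve the revivals. A separate entropy argument gives PSF and CFS with no restriction on time.

Let $\Lambda$ be a periodic $d$-dimensional cubic lattice of side at least three. With $m_x=a_x^\dag a_x$ and $n_x=b_x^\dag b_x$, the Hamiltonian is
\begin{align}
H={}&T+\sum_x\Big[\frac{U_{AA}}2m_x(m_x-1)\nonumber\\
&\qquad+\frac{U_{BB}}2n_x(n_x-1)+U_{AB}m_xn_x\Big],\nonumber\\
T={}&-\sum_{\av{xz}}(t_Aa_x^\dag a_z+t_Bb_x^\dag b_z+{\rm h.c.}).
\end{align}
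We use units $\hbar=U_{AA}=1$ and write $t_A=J>0$. The symmetric $2\times2$ interaction matrix $\U$ and the ratio $t_B/t_A\neq0$ are fixed.

In the initial product state $\rho$, every mode is a thermal state of mean occupation $\nu$ displaced by the amplitude $\sqrt N$\cite{Lachs}. We assume and define
\begin{equation}
0\le\nu\le N/\ln^2N,\qquad \sigma^2=N(1+2\nu).\label{nu}
\end{equation}
The thermal fraction thus tends to zero as $N\to\infty$. The case $\nu=0$ is the coherent state of Ref.~\onlinecite{YLF}.

Let $O_x$ be one of $a_x/\sqrt N$, $b_x/\sqrt N$, $a_xb_x/N$ and $a_x^\dag b_x/N$. It lowers $I_x=(m_x,n_x)$ by $q=(1,0)$, $(0,1)$, $(1,1)$ and $(-1,1)$, respectively. The moduli $|\av{O_x}_\tau|$ at time $\tau$ are the parameters $\alpha_A$, $\alpha_B$, $\beta$ and $\gamma$ of Ref.~\onlinecite{YLF}. Put
\begin{equation}
\theta=\tau\U q\ \ ({\rm mod}\ 2\pi),\qquad \tau_*=\frac{\sigma^3}{(JN)^2},
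\end{equation}
with $\theta\in[-\pi,\pi)^2$. For independent standard Gaussian vectors $\xi_0,\dots,\xi_{2d}\in\mathbb R^2$, define
\begin{align}
F_q(u,s)&=\mathbb E\,e^{iu\cdot\xi_0-is\Phi_q},\nonumber\\
\Phi_q&=4\sum_{\mu=A,B}\sum_{j=1}^{2d}
\frac{(t_\mu/J)^2\,U_{\mu\mu}(\U q)_\mu}{[\U(\xi_0-\xi_j)]_\mu^3}.\label{F}
\end{align}

{\it Theorem 1.} Let $\U$ be positive definite, let $K$ be a positive integer and $0<\eta\le1$, and suppose that $J\le(1+2\nu)N^{-\eta}$. Then, as $N\to\infty$,
\begin{align}
|\av{O_x}_\tau|&=|F_q(\sigma\theta,\tau/\tau_*)|+o(1),\nonumber\\
\av{O_x^\dag O_y}_\tau&=|F_q(\sigma\theta,\tau/\tau_*)|^2+o(1).\label{main}
\end{align}
The errors are uniform in $\Lambda$, $\nu$, $J$, the sites at lattice distance $|x-y|\ge3$, and the times $0\le\tau\le N^K$. The function $F_q$ is continuous, $F_q(u,0)=e^{-|u|^2/2}$, and $F_q(u,s)\to0$ as $|u|+s\to\infty$.

For $\nu=0$ and $\tau\ll\tau_*$, Eq.~(\ref{main}) is the large-filling form of the formulas of Ref.~\onlinecite{YLF}. Since it holds at all distances, a revival is a revival of off-diagonal long-range order.

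For example, take $U_{BB}=1$, $U_{AB}=0.3$ and $\tau\ll\tau_*$. At $\tau=2\pi j/1.3$ with $j$ not divisible by $13$, we have $\beta\to1$ and $\alpha_A,\alpha_B,\gamma\to0$. This is a pure PSF. At $\tau=2\pi j/0.7$ with $j$ not divisible by $7$, we have $\gamma\to1$ and $\alpha_A,\alpha_B,\beta\to0$, a pure CFS. Each lasts for a time of order $1/\sigma$. Later peaks follow the envelope $|F_q(0,\tau/\tau_*)|$, and none occurs for $\tau_*\ll\tau\le N^K$.

The number of revivals is therefore of order
\begin{equation}
\tau_*=\frac{(1+2\nu)^{3/2}}{J^2\sqrt N}.
\end{equation}
{\it At any fixed $J$, however large, this number diverges if $\nu\gg N^{1/3}$.} The exponent is sharp, because for $N^\epsilon\le\nu\ll N^{1/3}$, with any $\epsilon>0$, the theorem excludes even the first revival. For $\nu=0$, in contrast, the tolerable tunneling decreases with the filling. The cause is the level shift (\ref{D2}) below. It is absent from Ref.~\onlinecite{FS}, where the occupation numbers in the phase factors are held fixed.

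We prove Theorem 1 in seven steps. The constants $C,c>0$ do not depend on $N$, $\nu$, $J$, $\Lambda$, the sites or the time. A quantity is {\it negligible} if it is smaller than every inverse power of $N$. Let $I$ be the list of all occupation numbers $I_\alpha$, and let $(I,I')=\sum_xI_x\cdot\U I'_x$. The part of the interaction that is linear in $I$ is conserved and only rotates the global phases. We drop it, so that $H=H_0+T$ with $H_0=\frac12(I,I)$. We treat $Y=O_x^\dag O_y$. The proof for the one-point function is the same with $y$ omitted.

(i) We first collect properties of the initial state. For one mode, with $z=1-e^{i\vartheta}$,
\begin{equation}
\av{e^{i\vartheta I_\alpha}}_0=\frac1{1+\nu z}\exp\Big(-\frac{Nz}{1+\nu z}\Big).\label{gen}
\end{equation}
At $\vartheta=u/\sigma$ this equals $e^{iN\vartheta-u^2/2+o(1)}$. For $|\vartheta|\le\pi$ its modulus is at most $e^{-c\min(\sigma^2\vartheta^2,\ln^2N)}$, because
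\[
{\rm Re}\frac z{1+\nu z}=\frac{(1+2\nu)(1-\cos\vartheta)}{1+2\nu(1+\nu)(1-\cos\vartheta)}.
\]
Fourier inversion gives, uniformly in $j$,
\begin{equation}
\sigma\Pr(I_\alpha=j)=\frac{e^{-(j-N)^2/2\sigma^2}}{\sqrt{2\pi}}+o(1).\label{llt}
\end{equation}
Taking $i\vartheta=\pm c/(1+\nu)$ in Eq.~(\ref{gen}) shows that $\Pr(|I_\alpha-N|>N/10)$ is negligible and that $\av{I_\alpha^p}_0\le C_pN^p$.

Let $R=\sqrt\rho$, and let $P$ be a fixed monomial in the creation and annihilation operators, each divided by $\sqrt N$. In the Hilbert-Schmidt norm,
\begin{gather}
\|(P-1)R\|_2=o(1),\qquad \|[P,R]\|_2\le C/\sigma,\nonumber\\
\|[I_\alpha,(P-1)R]\|_2\le C.\label{HS}
\end{gather}
To see this, write $a=\sqrt N+e$ for one mode. Then $R\propto\varrho^{e^\dag e}$ with $\varrho^2=\nu/(1+\nu)$, so $1-\varrho\le(1+\nu)^{-1}$ and
\begin{gather*}
[e,R]=-(1-\varrho)Re,\qquad [e^\dag,R]=(1-\varrho)e^\dag R,\\
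[a^\dag a,R]=\sqrt N\,[e+e^\dag,R].
\end{gather*}
Any product of $R$ and $j$ factors $e,e^\dag$ has norm at most $C_j(1+\nu)^{j/2}$, as one sees in the eigenbasis of $e^\dag e$. The operator $P-1$ is a sum of words of length $j\ge1$ in these factors, with coefficients $N^{-j/2}$. Finally, $[I_\alpha,P]$ is a fixed multiple of $P$. Counting powers gives Eq.~(\ref{HS}).

(ii) Next we reduce the lattice to a region of polynomial size. As in Refs.~\onlinecite{KVS,LR}, we bound the particle transport and then truncate. Put $\ell=N^{K+1}$, so that $J\tau\le\ell$, and
\[
\cN_z=1+\sum_xe^{-|x-z|/\ell}(m_x+n_x).
\]
A hop on the bond $\av{xx'}$ changes $\cN_z$ by at most $Ce^{-|x-z|/\ell}/\ell$. Its amplitude is at most $CJ$ times the number of atoms on the bond. The absolute row sums of $[H,\cN_z^p]$ in the Fock basis are therefore at most $C_p(J/\ell)\cN_z^p$. By Gr\"onwall's inequality, $\av{\cN_z^p}_\tau\le C_p(N\ell^d)^p$ for every $p$. The same holds for the Hamiltonian of any subregion. Hence configurations with more than $N_c=N^2\ell^d$ atoms on a given site contribute negligibly to every moment.

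Let $\Lambda'$ consist of the sites within distance $L=N^{K+2}N_c$ of $x$ or $y$. On each bond touching $\Lambda'$, project the hopping onto states with at most $N_c$ atoms on either end. Project $Y$ likewise. By Duhamel's formula the error is negligible, and these bond terms now have norm at most $CJN_c$.

The Lieb-Robinson bound allows arbitrary self-adjoint on-site terms\cite{NRSS}. For the projected dynamics inside $\Lambda'$ and a bond term $X$ leaving $\Lambda'$, it gives
\[
\|[Y(\tau),X]\|\le C\|Y\|\|X\|e^{CJN_c\tau-L}.
\]
This is negligible, so we may remove all bonds leaving $\Lambda'$. We then undo the projections. Since $\rho$ is a product state, we may work on $\Lambda'$ from now on. Its volume is at most a power of $N$ that depends only on $K$ and $d$.

(iii) We now remove the nonresonant hopping. Set
\[
\kappa=\frac\eta{2K+8},\quad w=\sigma N^{-\kappa},\quad
\lambda=\frac{JN}{w^2}\le N^{2\kappa-\eta}.
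\]
Let $0\le\zeta\le1$ be smooth, equal to one on $[\frac12,2]$ and zero outside $[\frac13,3]$. Multiply each bond term of $T$ on both sides by $\zeta(I_\alpha/N)$ for all modes on its sites. This defines $\tilde T$ and $\tilde H=H_0+\tilde T$. Define $\tilde Y$ from $Y$ in the same way. The cutoff is justified in step (vi).

Let $S^k|I\rangle=|I+k\rangle$. A {\it term of size $M$} is an operator $S^kf(I)$ acting on a bounded number of sites, with $|k|\le C$. Here $f$ is real and smooth, its derivatives of order $j\ge0$ are at most $C_jMw^{-j}$, and it vanishes unless all occupations on those sites lie in $[N/3-C,3N+C]$. Let $\cS(M)$ denote sums of such terms, each on a set of bounded diameter, with boundedly many terms per site. Thus $\tilde T\in\cS(JN)$, and $\tilde Y$ is a term of size one. The identity
\[
[S^kf,S^lg]=S^{k+l}[f(I+l)g(I)-g(I+k)f(I)]
\]
gives
\begin{equation}
[\cS(M),\cS(M')]\subset\cS(MM'/w).\label{comm}
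\end{equation}
Also $[H_0,S^kf]=S^k\omega_kf$, with $\omega_k(I)=(k,I)+\frac12(k,k)$.

Choose a smooth even $\chi$, equal to one on $[-\frac12,\frac12]$ and zero outside $[-1,1]$. For Hermitian $X=\sum S^kf\in\cS(M)$, put
\begin{align*}
Z_X&=\sum S^k\chi(\omega_k/w)f\in\cS(M),\\
G_X&=-\sum S^k\frac{1-\chi(\omega_k/w)}{\omega_k}f\in\cS(M/w).
\end{align*}
Then $X+[H_0,G_X]=Z_X$. Since $\omega_{-k}(I+k)=-\omega_k(I)$, the operator $Z_X$ is Hermitian and $G_X$ is anti-Hermitian. This holds separately on each set of sites. Split $G_X=\sum_lG^l$ into boundedly many layers, each a sum of anti-Hermitian pieces on disjoint sets. Then $V_X=\prod_le^{G^l}$ is a circuit of bounded depth.

Start from $X_0=\tilde T$. Suppose that the Hamiltonian is $H_0+\sum_{i<j}Z_{X_i}+X_j$, up to a remainder, with $X_j\in\cS(JN\lambda^j)$. Conjugate it with $V_{X_j}$ and expand each layer by Taylor's formula. By Eq.~(\ref{comm}), each commutator with a layer multiplies sizes by $\lambda^{j+1}$. So $X_j$ is replaced by $Z_{X_j}+X_{j+1}$ with $X_{j+1}\in\cS(JN\lambda^{j+1})$. The Taylor remainder is bounded in norm by the first omitted commutator, because the layers are unitary.

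After $j_0$ steps, with the expansions taken to that order, the total remainder has norm at most $C|\Lambda'|JN\lambda^{j_0}$. For any prescribed $p$ we therefore obtain a circuit $W$ of bounded depth with
\begin{equation}
\|W^\dag\tilde HW-(H_0+Z)\|\le N^{-K-p}.\label{NF}
\end{equation}
Every term $S^kf$ of $Z$ vanishes unless $|\omega_k|\le w$. All these operators conserve the total atom number, so the manipulations take place in finite-dimensional sectors.

We also need the diagonal part $D$ of $Z$. The first step gives
\begin{align*}
X_1={}&\tfrac12[\tilde T+Z_{\tilde T},G_{\tilde T}]
+\tfrac12\sum_{l<l'}[H_0,[G^l,G^{l'}]]\\
&+\cS(JN\lambda^2).
\end{align*}
The double commutators have no diagonal part. Hence $D$ is a sum of bond terms plus an element of $\cS(JN\lambda^2)$. For the bond $\av{xz}$ and species $\mu$, let $\omega=[\U(I_x-I_z)]_\mu$. Where $|\omega|>2w$ and the cutoffs equal one, the bond term is the usual second-order shift
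\begin{equation}
-t_\mu^2\Big[\frac{(I_{x\mu}+1)I_{z\mu}}{U_{\mu\mu}+\omega}
+\frac{I_{x\mu}(I_{z\mu}+1)}{U_{\mu\mu}-\omega}\Big].\label{D2}
\end{equation}

Let $r$ bound $|k|$ and the diameters of all terms of $Z$. Let $\mathcal K$ be the set of nonzero integer vectors with $|k|\le r$ and with support of diameter at most $r$.

(iv) The generator $G$ of a gate of $W$ has norm at most $C\lambda w$, which may be large. Nevertheless $W$ has the following three properties.

First, Eq.~(\ref{comm}) applied to each layer gives
\begin{equation}
\|W^\dag\tilde YW-\tilde Y\|\le C\lambda.\label{W1}
\end{equation}

Second, let $X=I_\alpha$ or $X=(k,I)$ with $k\in\mathcal K$. For sets of real numbers $\Delta,\Delta'$ at distance at least $w$, the spectral projectors obey
\begin{equation}
\|1_{\Delta'}(X)\,W\,1_\Delta(X)\|\le Ce^{-cw}.\label{W2}
\end{equation}
Indeed, only boundedly many gates fail to commute with $X$, so one of them must change it by $cw$. Each power of $G$ changes $X$ by a bounded amount, and $\sum_{j\ge cw}(C\lambda w)^j/j!\le Ce^{-cw}$.

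Third, let $\rho'=W^\dag\rho W$. Every operator $X$ on boundedly many sites, smooth or not, satisfies
\begin{equation}
|{\rm Tr}\,(\rho'-\rho)X|\le C\lambda\|X\|.\label{W3}
\end{equation}
Only boundedly many gates lie in the causal cone of $X$, and $\|[G,\rho]\|_1\le2\|[G,R]\|_2$. It therefore suffices to prove $\|[G,R]\|_2\le C\lambda$.

On the support of a term, $S^k$ is a monomial $P$ times a smooth function of $I/N$. Since $G$ is real and anti-Hermitian, it is a sum of boundedly many operators $fP-P^\dag f$ with real $f$, $|f|\le C\lambda w$ and $|\nabla f|\le C\lambda$. Now
\begin{align*}
[fP-P^\dag f,R]={}&f[P,R]-[P^\dag,R]f\\
&+[f,R](P-1)-(P^\dag-1)[f,R].
\end{align*}
By Eq.~(\ref{HS}), the first two terms have norm at most $C\lambda w/\sigma\le C\lambda$. The last two are adjoints of each other, and
\[
(P^\dag-1)[f,R]=[f,(P^\dag-1)R]-[f,P^\dag]R.
\]
Comparing matrix elements gives $\|[f,X]\|_2\le C\lambda\sum_\alpha\|[I_\alpha,X]\|_2$, where the sum runs over the variables of $f$. It also gives $\|[f,P^\dag]R\|_2\le C\lambda\|P^\dag R\|_2$. Equation (\ref{HS}) completes the proof of Eq.~(\ref{W3}).

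(v) We show that resonances do not spread. Call $I\to I+k$ a {\it move} if $k\in\mathcal K$ and $|(k,I)|\le2w$. Under $H_0+Z$, a Fock state stays for all times in the span of the configurations that moves can reach.

We use a discrete version of Nekhoroshev's geometric argument\cite{Nek}. {\it A chain of moves with steps in a fixed finite set has diameter at most $Cw$, where $C$ depends only on the Gram matrix of that set.}

The proof is by induction on the dimension of the span $\mathcal V$ of the steps. Dimension zero is trivial. Take any point $I$ of the chain. Grow a subchain from it, one step at a time at either end, until its steps first span $\mathcal V$. Before the last addition the induction hypothesis applies, so this subchain has diameter at most $Cw$. Hence $|(k,I)|\le Cw$ for all its steps $k$, and these include a basis of $\mathcal V$. There are finitely many possible bases and the scalar product is positive definite. So the projection of $I$ on $\mathcal V$ has length at most $Cw$. This holds at every point of the chain, and differences of points lie in $\mathcal V$, which proves the claim.

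Put $w'=\sigma N^{-\kappa/2}\gg w$. In a configuration $I$, call $k\in\mathcal K$ {\it soft} if $|(k,I)|\le w'$. Soft vectors form clusters, two being linked when their supports share a site. Call $I$ {\it sparse} if no cluster has more than $g$ vectors, where $g$ is a constant chosen below.

{\it From a sparse configuration, only its initially soft vectors can ever be used as moves, and no occupation changes by more than $Cw$.} To prove this, suppose that all moves so far were initially soft. Different clusters occupy disjoint sites, so the moves within each cluster form a chain of their own. Clusters of at most $g$ vectors have finitely many Gram matrices. Thus every occupation has changed by at most $Cw$. The next move $k$ then had $|(k,I)|\le2w+Cw\le w'$ in the initial configuration, so it too was soft.

Sparse configurations are overwhelmingly likely. A larger cluster contains a connected family of $g+1$ vectors, and there are at most $C_g|\Lambda'|$ such families. Each contains $cg$ vectors with disjoint supports, where $c$ does not depend on $g$. In $\rho$ the events $|(k,I)|\le2w'$ for these vectors are independent. By Eq.~(\ref{llt}) each has probability at most $CN^{-\kappa/2}$. Equation (\ref{W2}), applied to each vector, transfers the bound to $\rho'$ with the threshold $w'$. Choosing $g$ large, we obtain
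\begin{equation}
{\Pr}_{\rho'}(\text{not sparse})\le C_g|\Lambda'|N^{-c\kappa g/2}\le N^{-p}.\label{sparse}
\end{equation}

(vi) We can now justify the cutoff. Follow the state through $W^\dag$, $e^{-i(H_0+Z)\tau}$ and $W$. By steps (i) and (v) and Eqs.~(\ref{NF}) and (\ref{W2}), under $\tilde H$ all occupations stay within $N/4$ of $N$, except with probability $CN^{-p}$. On such configurations $T=\tilde T$ and $Y=\tilde Y$.

In the sector with $\cN$ atoms in total, $\|T-\tilde T\|\le CJ\cN$ and $\|Y\|\le C(\cN+1)^2$. The moments of $\cN$ are conserved and polynomial in $N$. Duhamel's formula and the Cauchy-Schwarz inequality therefore bound the total effect of the cutoffs by $CN^{C_0-p/4}$, with $C_0$ independent of $p$. We fix $p>4C_0$.

The operator $\tilde Y$ shifts $I$ by a vector $h$, equal to $q$ at $x$ and $-q$ at $y$. Define
\[
\Omega(I)=(H_0+D)(I+h)-(H_0+D)(I).
\]
It depends only on the sites within distance $r$ of $x$ or $y$. Call $I$ {\it good} if it is sparse and no soft vector touches these sites. As in step (v), this has probability $1-o(1)$ in $\rho'$.

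For good $I$, these sites are frozen in every reachable configuration $I'$. The off-diagonal terms of $Z$ that act on $x$ or $y$ annihilate both $|I'\rangle$ and $|I'+h\rangle$. The other off-diagonal terms commute with $\tilde Y$. On the span of the reachable configurations we thus have $[H_0+Z,\tilde Y]=\Omega(I)\tilde Y$, and so, exactly,
\[
e^{i(H_0+Z)\tau}\tilde Ye^{-i(H_0+Z)\tau}|I\rangle=e^{i\tau\Omega(I)}\tilde Y|I\rangle.
\]
With Eqs.~(\ref{NF}) and (\ref{W1}), this gives $\av Y_\tau={\rm Tr}\,\rho'\tilde Ye^{i\tau\Omega}+o(1)$. Equation (\ref{W3}) replaces $\rho'$ by $\rho$, and step (i) gives $\|R\tilde Y-R\|_2\to0$. Therefore
\begin{equation}
\av Y_\tau=\av{e^{i\tau\Omega(I)}}_0+o(1).\label{classical}
\end{equation}
The right-hand side is an average over boundedly many independent integers.

(vii) It remains to evaluate this average. Write $I_\alpha=N+\sigma\xi_\alpha$, and keep $\xi$ in a compact set away from the poles of Eq.~(\ref{F}). The expression (\ref{D2}) becomes
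\[
\frac{2t_\mu^2U_{\mu\mu}N^2}{\sigma^2}\Big\{[\U(\xi_x-\xi_z)]_\mu^{-2}+o(1)\Big\},
\]
where the error tends to zero with all its $\xi$-derivatives. The $\cS(JN\lambda^2)$ part of $D$ contributes to the $j$th $\xi$-derivative of $\tau_*\Omega$ at most
\[
C\tau_*\sigma^jJN\lambda^2w^{-j-1}\le CN^{\kappa(j+5)-\eta}.
\]
This tends to zero for $j\le2K+2$. With $s=\tau/\tau_*$, we can thus replace the phase $\tau\Omega$, modulo $2\pi$ at integer points, by
\begin{equation}
\sigma\theta\cdot(\xi_x-\xi_y)+q\cdot\theta-s[\Phi_q^x-\Phi_q^y+o(1)].\label{phase}
\end{equation}
Here $\Phi_q^x$ is $\Phi_q$ evaluated on $x$ and its neighbors, and the error is small together with $2K+2$ derivatives.

Choose $\mu$ with $(\U q)_\mu\neq0$. Since $\U$ is nonsingular, $\Phi_q$ has a pole as a function of $\xi_{1\mu}$ for almost all values of the other variables. So none of its derivatives in $\xi_{1\mu}$ vanishes identically. In particular, its conditional distribution given the other variables has a density. The Riemann-Lebesgue lemma then gives $F_q\to0$ as $s\to\infty$, uniformly in $u$. Applied to $\xi_0$, the lemma gives $F_q\to0$ as $|u|\to\infty$ at bounded $s$. The other stated properties of $F_q$ are immediate.

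To prove uniformity in Eq.~(\ref{main}), take any sequence of admissible parameters with $N\to\infty$. Pass to a subsequence on which the geometry near $x$ and $y$ is fixed and $(\sigma\theta,s)$ either converges or tends to infinity. If it converges, then $\theta\to0$, and Eqs.~(\ref{llt}), (\ref{classical}) and (\ref{phase}) give $|F_q|^2$, because $x$ and $y$ are not adjacent and share no neighbor.

Otherwise we must show that the average tends to zero. By Eq.~(\ref{llt}), the distribution of $I$ is, up to an arbitrarily small error in total variation, a finite mixture of uniform distributions on boxes fixed in $\xi$. The boxes can be as small as we like and can avoid any closed set of measure zero.

If $s$ is bounded, the last term of Eq.~(\ref{phase}) is nearly constant on each box. The remaining geometric sum has mean $O(1/(\sigma|\theta|))\to0$.

If $s\to\infty$, we use van der Corput's estimate\cite{Tit}. It states that if $\varepsilon\le|\phi^{(j)}|\le C\varepsilon$ on an interval of length $l\ge1$, with $j\ge2$, then the sum over its integers obeys
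\[
\frac1l\Big|\sum_me^{i\phi(m)}\Big|\le C\Big[\varepsilon^{\frac1{2^j-2}}+l^{-2^{2-j}}\varepsilon^{-\frac1{2^j-2}}\Big].
\]
The bound tends to zero if $\varepsilon\to0$ and $\varepsilon l^2\to\infty$. Take $j=2$ if $s\le\sigma^{3/2}$, and otherwise choose $j$ with $\sigma^{j-3/2}<s\le\sigma^{j-1/2}$. Since $s\le\sigma^{2K+1}$, we have $j\le2K+2$, and we may take $j$ constant along the subsequence. Sum over $I_{z\mu}$ for a neighbor $z$ of $x$, in boxes that avoid the poles and the zeros of the $j$th derivative of $\Phi^x_q$. Then $l$ is of order $\sigma$ and $\varepsilon$ is of order $s\sigma^{-j}$, so both conditions hold. This proves Theorem 1.

The singular interactions $U_{BB}=1$, $U_{AB}=\pm1$ lie outside Theorem 1. For the upper sign and without tunneling, Ref.~\onlinecite{YLF} found a constant $\gamma$. That constancy is due to a symmetry and survives the tunneling. The real question is whether the single-particle condensate stays away, because at late times the atoms could redistribute and recondense. Let $f_0(\tau)$ be the largest eigenvalue of the one-body density matrix divided by $N|\Lambda|$.

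{\it Theorem 2.} Let $U_{BB}=1$, $U_{AB}=\varsigma=\pm1$ and $t_B=\varsigma t_A$, and fix any $J$. Let $\nu$ obey Eq.~(\ref{nu}) and $\ln\nu/\ln N\to1$, for example $\nu=N/\ln^2N$. Then $\gamma(\tau)=1$ for all $\tau$ if $\varsigma=1$, and $\beta(\tau)=1$ for all $\tau$ if $\varsigma=-1$. Moreover,
\begin{equation}
\sup_{\tau_0\ge0}\int_{\tau_0}^{\tau_0+1}f_0(\tau)\,d\tau\longrightarrow0\label{perm}
\end{equation}
as $N$ and $|\Lambda|$ tend to infinity in any manner.

The system is thus a CFS or a PSF during all but a vanishing fraction of every unit time interval, however late. On a lattice of even side, the sign in $t_B=-t_A$ can be traded for preparing the B condensate at the corner of the Brillouin zone.

To prove Theorem 2, write $H_0=\frac12\sum_xQ_x^2$ with $Q_x=m_x+\varsigma n_x$. Constants may now depend on $J$. For $\varsigma=1$, the SU(2) generator $\sum_xa_x^\dag b_x$ commutes with $H_0$ and $T$. For $\varsigma=-1$, the operator $\sum_xa_xb_x$ commutes with every $Q_x$, and its commutator with $T$ is proportional to $t_A+t_B=0$. This is the bosonic analogue of $\eta$ pairing\cite{CNYang}. Translation invariance gives the first assertion.

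For Eq.~(\ref{perm}) it suffices to bound the block of each species, and we treat A. Fix a large $M$. Let $u_x=a_x\varphi(m_x/N)/\sqrt N$, where $0\le\varphi\le1$ is smooth, equals one on $[2/M,M]$, and vanishes outside $[1/M,2M]$. The difference $a_x/\sqrt N-u_x$ has a part at low occupation, of norm at most $\sqrt{2/M}$, and a part $v_x$ at high occupation. We have $v_x=\Pi_xv_x$, where $\Pi_x$ projects on $m_x\ge MN/2$. In the sector with $\cN$ atoms, and for any wave vector $p$,
\[
\Big\|\sum_xe^{ip\cdot x}v_x\Big\|^2\le\Big\|\sum_x\Pi_x\Big\|\Big\|\sum_xv_x^\dag v_x\Big\|\le\frac{2\cN^2}{MN^2}.
\]
The natural orbitals are plane waves, and $\av{\cN^2}\le CN^2|\Lambda|^2$. The contribution of A to $f_0$ is therefore at most
\begin{equation}
\frac2{|\Lambda|^2}\sum_{x\neq y}|\av{u_x^\dag u_y}_\tau|+\frac{4M}{|\Lambda|}+\frac CM.\label{trunc}
\end{equation}

Put $X=u_x^\dag u_y$ and $Q=Q_x-Q_y$. Under $H_0$ alone, $X$ evolves into $X(\tau')=Xe^{i\tau'(Q+1)}$. One hop changes its coefficient by at most $C_M(N^{-1}+\tau')$. Let $\cN_{\rm loc}$ count the atoms on $x$, $y$ and their neighbors. The shift by $X$ changes a hopping amplitude by at most $C_M(N+\cN_{\rm loc})/N$. So the absolute row and column sums of $[T,X(\tau')]$ are at most $C_M(N^{-1}+\tau')(N+\cN_{\rm loc})$.

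Translation invariance gives $\av{\cN_{\rm loc}}\le CN$ at all times. For every $\tau$ and $0\le\tau'\le\delta=N^{-3/4}$, Duhamel's formula now yields
\[
\av X_{\tau+\tau'}=\sum_jc_je^{i\tau'(j+1)}+O(C_MN^{-1/2}),
\]
where $c_j=\av{X1_{Q=j}}_\tau$. Let $p_j=\Pr_\tau(Q=j)$. Since $X$ raises $Q$ by two and $\|X\|\le2M$, we have $|c_j|\le M(p_j+p_{j+2})$. Bounding the time window by a Gaussian gives
\begin{align}
\frac1\delta\int_0^\delta\Big|\sum_jc_je^{i\tau'j}\Big|^2d\tau'
&\le C\sum_{j,j'}|c_jc_{j'}|e^{-\delta^2(j-j')^2/4}\nonumber\\
&\le CM^2p_{\max}.\label{wiener}
\end{align}
Here $p_{\max}$ is the largest probability, at time $\tau$, that $Q$ lies in a given interval of length $N^{3/4}$.

Conservation of entropy keeps $p_{\max}$ small. With $\bar Q=\av{Q_x}_0$, introduce the one-site reference distribution
\[
\pi(m,n)\propto e^{-(m+\varsigma n-\bar Q)^2/\sigma^2-(m+n)/N}.
\]
For either sign its normalization sum is of order $N\sigma$, and each value of $Q_x$ has probability at most $C/\sigma$.

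The operator $\frac12\sum_x(Q_x-\bar Q)^2+T$ is conserved, and $|\av T_\tau|\le CN|\Lambda|$. Hence $\av{(Q_x-\bar Q)^2}_\tau\le C\sigma^2$ at all times. The Shannon entropy of the occupation numbers is at least the conserved von Neumann entropy, which is at least $2|\Lambda|\ln(1+\nu)$. Their relative entropy with respect to $\pi^{\otimes\Lambda}$ is therefore at most $|\Lambda|s_0$, with
\[
s_0=\ln(N\sigma/\nu^2)+C=o(\ln N).
\]

At least $|\Lambda|/3$ translates of $\{x,y\}$ can be chosen disjoint. Relative entropy is superadditive for a product reference, so on $\{x,y\}$ it is at most $3s_0$. An interval of length $N^{3/4}$ for $Q$ has reference probability at most $CN^{3/4}/\sigma\le N^{-1/5}$. Coarse-graining to this event and its complement gives
\[
p_{\max}\le\frac{5(3s_0+\ln2)}{\ln N}\longrightarrow0,
\]
uniformly in time and volume. Cover $[\tau_0,\tau_0+1]$ by intervals of length $\delta$ and use Eqs.~(\ref{trunc}) and (\ref{wiener}). The upper limit of the left side of Eq.~(\ref{perm}) is then at most $C/M$. Since $M$ is arbitrary, Theorem 2 follows.

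In an experiment, the composite orders can be read out by molecule conversion or a spin rotation, as proposed in Ref.~\onlinecite{YLF}. The distinctive prediction is that adding incoherent atoms narrows the peaks as $1/\sigma$ and multiplies their number as $\sigma^3$. Our results are large-filling limits of the single-band model and give no numerical error bounds at a few atoms per site. The entropy estimate converges only logarithmically and does not cover $\nu=0$. As in Ref.~\onlinecite{YLF}, PSF and CFS are identified by their order parameters, and no stiffness is computed.

In summary, the dynamical PSF and CFS survive the tunneling on lattices of any size and dimension. Equation (\ref{main}) describes their collapse, revival and final decay up to any polynomial time. A thermal occupation $N^{1/3}\ll\nu\le N/\ln^2N$ makes the revivals complete at every fixed ratio of tunneling to interaction. At the two symmetric points, with $\nu=N^{1-o(1)}$, the composite order is exactly conserved and the single-particle condensate never returns for a finite fraction of the time.

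\end{document}
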